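\documentclass[12pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\renewcommand{\labelenumi}{(\arabic{enumi})}

\newcommand{\FI}{\mathbf{FI}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\sym}[1]{\mathfrak{S}_{#1}}
\newcommand{\co}{\mathrm{H}}
\newcommand{\HF}[1]{\mathrm{H}^{\FI}_{#1}}
\newcommand{\HH}[1]{\mathbf{H}_{#1}}
\newcommand{\Hm}[1]{\mathrm{H}^{#1}_{\mathfrak{m}}}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\ons}{ons}
\DeclareMathOperator{\row}{row}
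\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Inj}{Inj}

\title{Sharp ranges for the onset of regularity of $\FI$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Over every commutative ring, we find the optimal range, in terms of a critical
local cohomology degree, in which the $\FI$-homology of an $\FI$-module realizes
its regularity. This proves a strengthening of a conjecture of Bahran. We also
give a range that depends only on the generation degree.
\end{abstract}

\tableofcontents

\section{Introduction}
Throughout, $\kk$ is a commutative ring, $\FI$ is the category whose objects are
finite sets and whose morphisms are injections, and an $\FI$-module is a functor
from $\FI$ to $\kk$-modules. We put $[n]:=\{1,\dots,n\}$ and $W_n:=W_{[n]}$. The
\textbf{degree} $\deg(W)$ is the supremum of those $n$ with $W_n\neq0$, and
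$\deg(0):=-1$.

\paragraph{Syzygies.}
Let $\HF{0}(V)_S$ be the quotient of $V_S$ by the images of all $V_{S'}$ with
$S'\subsetneq S$, and let $\HF{a}$ be the left derived functors of $\HF{0}$. Put
\[
 t_a(V):=\deg\HF{a}(V),\qquad \reg(V):=\sup\{t_a(V)-a: a\geq1\}.
\]
The module $V$ is \textbf{presented in finite degrees} when
$t_0(V),t_1(V)<\infty$, and \textbf{acyclic} when $\HF{a}(V)=0$ for all $a\geq1$.

\paragraph{Local cohomology.}
The elements of $V$ that are killed by some injection form the torsion submodule
$\Hm{0}(V)$. The right derived functors of $\Hm{0}$ are denoted $\Hm{j}$, and
$h^j(V):=\deg\Hm{j}(V)$. Work of Gan and of Nagpal--Sam--Snowden ties these
degrees to the $t_a(V)$. We quote it in the form of \cite[Theorem 1.1]{onset}.

\begin{thm}[{\cite[Theorem 21]{gan}, \cite[Theorem 1.1]{nss}}]\label{known}
If $V$ is presented in finite degrees and not acyclic, then
$0\leq t_1(V)-1\leq t_2(V)-2\leq\cdots$, and the eventual value of this sequence is
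\[
 \reg(V)=\max\{h^j(V)+j:\Hm{j}(V)\neq0\}<\infty .
\]
\end{thm}

\paragraph{The onset.}
For such a $V$, define the \textbf{onset}
\[
 \ons(V):=\min\{a\geq1: t_a(V)-a=\reg(V)\},
\]
so that $t_a(V)-a=\reg(V)$ for all $a\geq\ons(V)$. Call $j$ \textbf{critical} if
$\Hm{j}(V)\neq0$ and $h^j(V)+j=\reg(V)$.

With $\gamma$ the \emph{smallest} critical index, Bahran \cite[Theorem A]{onset}
proved that
\[
 \ons(V)\leq\max\{1,\,h^\gamma(V)-\gamma\}\ \text{ if $2\in\kk^\times$},\qquad
 \ons(V)\leq\max\{1,\,2h^\gamma(V)-\gamma\}\ \text{ in general},
\]
and conjectured that the first bound needs no hypothesis on $\kk$. These are the
best earlier bounds that we know of. Our first result proves the conjecture and
allows any critical index. Since $h^j(V)-j=\reg(V)-2j$ for critical $j$, the
\emph{largest} one gives the best bound, so there is a gain even over $\QQ$.

\begin{thmx}\label{A}
Let $\kk$ be any commutative ring.
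\begin{enumerate}
\item If $V$ is presented in finite degrees and not acyclic, then for every
critical index $j$,
\[
 \ons(V)\leq\max\{1,\,h^j(V)-j\}.
\]
\item If $\kk\neq0$, then for all $d,j\geq0$ equality holds for some such $V$
whose only critical index is $j$ and which has $h^j(V)=d$.
\end{enumerate}
\end{thmx}

The bounds in \cite{onset} grow without limit when the generation degree is fixed
and the relation degree increases. The onset itself does not.

\begin{thmx}\label{B}
Let $V$ be presented in finite degrees and not acyclic. Write $\rho:=\reg(V)$ and
$g:=\min\{t_0(V),\,t_1(V)-1\}$.
\begin{enumerate}
\item Over every ring, $\ons(V)\leq\max\{1,2g\}$.
\item If every prime $p\leq\min\{g,\,2g+2-\rho\}$ is invertible in $\kk$, then
\[
 \ons(V)\leq g+1.
\]
In particular this holds over every ring when $\rho>2g$, and for every $\rho$
when $g!\in\kk^\times$.
\item For each $g\geq0$, the value $\ons(V)=g+1$ occurs over every nonzero ring.
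Over $\QQ$ it occurs with any prescribed $\rho\geq g+1$.
\end{enumerate}
\end{thmx}

For comparison, \cite[Corollary C]{onset} gives the range
$a\geq\max\{1,\,g+t_1(V)-1\}$ if $2\in\kk^\times$ and
$a\geq\max\{1,\,2(g+t_1(V)-1)\}$ otherwise, where $t_1(V)-1\geq g$ can be
arbitrarily large.

\paragraph{Counting rows.}
The proofs in \cite{nss,onset} use an invariant $\nu$ which imitates the least
number of rows in a representation of a symmetric group $\sym{d}$. It only detects
values of at least $d/2$. In Section \ref{sec-row} we use antisymmetrizers to
define a number $\row(A)\leq d$ for every nonzero $\ZZ\sym{d}$-module $A$. Over a
field, it is the least number of rows of a partition $\lambda$ whose simple module
$D^\lambda$ is a quotient of $A$. Theorem \ref{B} rests on the following result.

\begin{thmx}\label{C}
Let $V$ be presented in finite degrees and not acyclic, let $j$ be critical, and
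write $\rho:=\reg(V)$, $d:=h^j(V)$. Suppose that for some $r\geq1$ we have
$r!\in\kk^\times$, and that $\Hm{i}(V)$ vanishes in degree $\rho-1-i$ for all
$i\geq j+r$. Then
\[
 \ons(V)\leq\max\{1,\,\row(\Hm{j}(V)_d)-j\}.
\]
\end{thmx}

In prime characteristic this leads to ranges of square root size. Let $\ell_p(d)$
be the largest number of parts in a partition of $d$ that is $p$-regular, meaning
that no part occurs $p$ or more times. The function $\ell_p$ is weakly increasing.
The $i$-th smallest part of such a partition is at least $i/(p-1)$, so
$\ell_p(d)\leq\sqrt{2(p-1)d}$.

\begin{corx}\label{D}
In the setting of Theorem \ref{B}, assume that the prime $p$ is zero in $\kk$.
\begin{enumerate}
\item If $V$ is torsion of degree $d\geq1$, then $\ons(V)\leq\ell_p(d)$. Over
$\FF_p$ this bound is attained for every $d$.
\item If $\rho>2g$, then $\ons(V)\leq1+\ell_p(g)$.
\end{enumerate}
\end{corx}

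Thus a torsion module of degree $d\geq 1$ in characteristic $2$ has onset at most
$\sqrt{2d}$, where \cite{onset} gives $2d$.

We do not know whether the hypothesis in Theorem \ref{B}(2) is needed. The
undecided cases have $g+2\leq\rho\leq2g$ and a non-invertible prime
$p\leq2g+2-\rho$.

\begin{conj}
The bound $\ons(V)\leq g+1$ of Theorem \ref{B} is valid over every commutative
ring.
\end{conj}

\section{Antisymmetrizers and the invariant $\row$}\label{sec-row}
This section concerns symmetric groups only. It decides when a certain group
$Q_b(A)$ vanishes. That group will appear as a subquotient of $\FI$-homology in
Section \ref{sec-fi}.

\begin{defn}
For $S\subseteq[d]$, let
$\alpha_S:=\sum_{\tau\in\sym{S}}\sgn(\tau)\tau\in\ZZ\sym{d}$. Let $J_b$ be the
two-sided ideal generated by all $\alpha_S$ with $|S|=b+1$, so that
$J_0\supseteq J_1\supseteq\dots\supseteq J_d=0$. For a nonzero $\ZZ\sym{d}$-module
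$A$, put
\[
 \row(A):=\min\{b\geq0: J_bA\neq A\}.
\]
\end{defn}

We use the notation of James \cite{james}. For a tableau $t$ of shape
$\lambda\vdash d$, the element $\kappa_t$ is the signed sum over the column group,
and $e_t=\kappa_t\{t\}$ is the polytabloid. It generates the Specht module
$S^\lambda$ inside the permutation module $M^\lambda$. Over a field $\FF$ of
characteristic $p\geq0$, the simple modules are the quotients
$D^\lambda=S^\lambda/(S^\lambda\cap S^{\lambda\perp})$ with $\lambda$ $p$-regular
\cite[Theorem 11.5]{james}. Every partition counts as $0$-regular.

If $\lambda$ has $\ell$ parts, we identify $M^\lambda$ with the weight $\lambda$
subspace of the $d$-th tensor power of a free module with basis $x_1,\dots,x_\ell$.
A tabloid corresponds to the tensor having $x_i$ in the positions listed in its
$i$-th row.

\begin{lem}\label{simple}
Let $\lambda$ be $p$-regular with $\ell$ parts, and let $t$ be a
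$\lambda$-tableau. Then $\kappa_tD^\lambda\neq0$. Moreover $J_bD^\lambda=0$ if and
only if $b\geq\ell$, so $\row(D^\lambda)=\ell$.
\end{lem}
\begin{proof}
For $u\in M^\lambda$ we have $\kappa_tu=\langle u,e_t\rangle e_t$
\cite[Section 4]{james}. As $e_t$ generates $S^\lambda$ and $D^\lambda\neq0$, we
have $e_t\notin S^{\lambda\perp}$. Hence $\kappa_tD^\lambda$ contains the nonzero
class of $e_t$. The first column of $t$ shows that $\kappa_t\in J_{\ell-1}$.
Finally, $J_\ell$ annihilates $(\FF^\ell)^{\otimes d}$, and hence its subquotient
$D^\lambda$.
\end{proof}

Every nonzero $\FF\sym{d}$-module has a simple quotient. Applying this to $A/J_bA$
gives the description of $\row(A)$ stated in the introduction.

\begin{defn}\label{Qdef}
Let $d,b\geq1$, and let $A$ be a $\ZZ\sym{d}$-module. The abelian group $Q_b(A)$
is generated by symbols $\{w,x\}$, for injections $w\colon[d]\to[d+b]$ and
$x\in A$. The symbols are additive in $x$ and satisfy
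\begin{itemize}
\item[(Q1)] $\{w\tau,x\}=\sgn(\tau)\{w,\tau x\}$ for $\tau\in\sym{d}$;
\item[(Q2)] $\sum_w\{w,x\}=0$, where $w$ runs over the injective extensions of a
given injection $[d]\setminus\{k\}\to[d+b]$, for any $k\in[d]$.
\end{itemize}
In the presence of (Q1), it is enough to impose (Q2) for $k=d$.
\end{defn}

\begin{prop}\label{Qrow}
For $A\neq0$, we have $Q_b(A)\neq0$ if and only if $b\geq\row(A)$.
\end{prop}
\begin{proof}
Suppose first that $b<\row(A)$, so that $A$ is the sum of the $\alpha_SA$ with
$|S|=b+1$. Fix such an $S$ and an injection $w$. Let $C$ be the complement of the
image of $w$, which has $b$ elements. Below, $v$ runs over the injections that
agree with $w$ outside $S$. By (Q1) and inclusion--exclusion,
\[
 \{w,\alpha_Sx\}=\sum_{v(S)\cap C=\varnothing}\{v,x\}
 =\sum_{S'\subseteq S}(-1)^{|S'|}\sum_{v(S')\subseteq C}\{v,x\}.
\]
For $S'=S$ the inner sum is empty, because $|S|>|C|$. For $S'\neq S$ it vanishes
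by (Q2), applied with some $k\in S\setminus S'$. Thus $Q_b(A)=0$.

Now let $b\geq\row(A)$. Since $Q_b$ preserves surjections, we may replace $A$ by
$A/J_bA\neq0$ and assume $J_bA=0$.

\emph{Reduction to simple modules.} For a $\ZZ\sym{d}$-module $M$, let $Z_b(M)$ be
the group of functions $F\colon\Inj([d],[d+b])\to M$ such that
$F(w\tau)=\sgn(\tau)\tau^{-1}F(w)$ and the sum of $F$ over each family of
injections in (Q2) is zero. Take $M:=\Hom(A,\QQ/\ZZ)$. This module is nonzero and
killed by $J_b$, and $\Hom(Q_b(A),\QQ/\ZZ)=Z_b(M)$.

If $M$ has an element of prime order $p$, it contains a simple
$\FF_p\sym{d}$-module. Otherwise $M$ embeds in $M\otimes\QQ$, which contains a
simple $\QQ\sym{d}$-module, and a nonzero element of $Z_b(M\otimes\QQ)$ has a
nonzero multiple in $Z_b(M)$. By Lemma \ref{simple}, it therefore suffices to show
$Z_b(D^\lambda)\neq0$ over a prime field of characteristic $p\geq0$, for $\lambda$
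$p$-regular with $\ell\leq b$ parts. Extension by zero embeds $Z_\ell(D^\lambda)$
in $Z_b(D^\lambda)$, so we may take $b=\ell$.

\emph{A function with values in the Specht lattice.} Put $n:=d+\ell$ and
$X:=\ZZ^\ell$, and define
\[
 c\colon X^{\otimes n}\to X^{\otimes d},\qquad
 c(v_1\otimes\dots\otimes v_n):=\det(v_{d+1},\dots,v_n)\,v_1\otimes\dots\otimes v_d .
\]
Choose a $\lambda$-tableau $t$. Let $s$ be the tableau obtained by appending $d+i$
to the $i$-th row of $t$ for $1\leq i\leq\ell$. For $\sigma\in\sym{n}$ with
$\sigma|_{[d]}=w$, set
\[
 F(w):=\sgn(\sigma)\,c(\sigma^{-1}e_s).
\]
This is independent of $\sigma$ because $\det$ is alternating, and it satisfies
$F(w\tau)=\sgn(\tau)\tau^{-1}F(w)$. Cramer's rule says that $c$ kills the image of
$1-\sum_{i>d}(d\ i)$, which is the condition coming from (Q2) for $k=d$. Hence
$F\in Z_\ell(X^{\otimes d})$.

The vector $e_s$ has weight $\lambda+(1^\ell)$ and is fixed by the upper
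unitriangular matrices. So each $F(w)$ has weight $\lambda$ and is fixed by these
matrices as well. By Schur--Weyl duality it lies in $S^\lambda_\QQ$. We have
$S^\lambda_\QQ\cap M^\lambda_\ZZ=S^\lambda_\ZZ$, since the standard polytabloids
are unitriangular with respect to tabloids \cite[Section 8]{james}. Thus
$F\in Z_\ell(S^\lambda_\ZZ)$.

\emph{Nonvanishing in $D^\lambda$.} Divide the rows of $\lambda$ into maximal
groups of equal length, of sizes $z_1,z_2,\dots$ from the top. The entries $d+i$
appended to the $m$-th group all lie in one column of $s$, of height
$z_1+\dots+z_m$. Let $\pi$ be in the column group of $s$. Then $c(\pi\{s\})\neq0$
only if $d+1,\dots,d+\ell$ lie in distinct rows of $\pi s$. By induction on $m$,
this forces the entries appended to the $m$-th group to occupy exactly the rows of
that group.

So $\pi$ is the product of an element of the column group of $t$ and a permutation
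$\pi'$ of the appended entries within their groups. The sign of $\pi'$ occurs once
in $e_s$ and once in the determinant. Therefore
\[
 F(\mathrm{id})=c(e_s)=\Big(\prod_m z_m!\Big)\,e_t .
\]
As $\lambda$ is $p$-regular, this has nonzero image in $D^\lambda$.
\end{proof}

\begin{rem}[Chessboard complexes]
Up to a sign twist, $Q_b(A)$ is the tensor product over $\ZZ\sym{d}$ of $A$ with
the top cohomology of the $d\times(d+b)$ chessboard complex. In characteristic
zero, Proposition \ref{Qrow} can be read off from the known rational homology of
that complex \cite{fh}. See \cite{sw} for its integral top (co)homology. The
product $\prod z_m!$ is the one that James uses to single out the $p$-regular
partitions \cite[Section 10]{james}.
\end{rem}

\section{$\FI$-modules}\label{sec-fi}

\paragraph{Structure theory.}
Let $\Sigma^sV$ be the shifted module $S\mapsto V_{S\sqcup[s]}$, which receives a
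natural map from $V$. We use the following facts about modules $V$ presented in
finite degrees.
\begin{itemize}
\item[(F1)] They are closed under kernels, cokernels, extensions and shifts. Such
a module is acyclic if and only if it is semi-induced, that is, finitely filtered
by induced modules. In that case it is torsion-free
\cite[Theorems 2.3, 2.5]{cmnr}.
\item[(F2)] $\Sigma^sV$ is semi-induced for $s\gg0$ \cite[Theorem 2.6]{cmnr}.
\item[(F3)] Suppose $0\to T^0\to T^1\to\cdots$ is a bounded complex, exact in all
large $\FI$-degrees, with $T^0=V$ and with $T^i$ semi-induced and presented in
finite degrees for $i\geq1$. Then $\co^i(T)\cong\Hm{i}(V)$ for all $i$
\cite[Theorem 2.10]{cmnr}; see also \cite[Theorem E]{lr}.
\item[(F4)] If $V$ is not acyclic, then $\reg(V)\leq t_0(V)+t_1(V)-1$
\cite[Theorem A]{ce}.
\end{itemize}
By (F3), a semi-induced module has no local cohomology, and a module of finite
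degree has none beyond $\Hm{0}$.

\paragraph{The Koszul complex.}
For a finite set $B$, write $\det B:=\bigwedge^{|B|}\ZZ^B$. By \cite{ce,gl}, the
groups $\HF{b}(W)_N$ are the homology of the complex
\begin{gather*}
 K_b(W)_N:=\bigoplus_{B\subseteq N,\ |B|=b}W_{N\setminus B}\otimes_\ZZ\det B,\\
 \partial(x\otimes y_1\wedge\dots\wedge y_b):=
 \sum_i(-1)^{i-1}x\otimes y_1\wedge\dots\wedge\widehat{y_i}\wedge\dots\wedge y_b .
\end{gather*}
In the $i$-th term, $x$ is pushed forward to $W_{(N\setminus B)\cup\{y_i\}}$.

For a bounded cochain complex $T$ of $\FI$-modules and $a\in\ZZ$, let
$\HH{a}(T)_N$ be the homology of the total complex in which $K_b(T^i)_N$ has
degree $b-i$. Since each $K_b$ is exact, $\HH{*}$ is invariant under
quasi-isomorphisms and turns short exact sequences into long exact sequences.

Let $T_{\geq m}\subseteq T$ be the part in $\FI$-degrees $\geq m$, and put
$T_{<m}:=T/T_{\geq m}$ and $T_{[m]}:=T_{\geq m}/T_{\geq m+1}$. The map $\partial$
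vanishes on $K(T_{[m]})$, so
\begin{equation}\label{layer}
 \HH{a}(T_{[m]})_N=K_{|N|-m}\big(\co^{|N|-m-a}(T)\big)_N .
\end{equation}

\begin{lem}\label{strand}
Let $T$ be a bounded cochain complex of $\FI$-modules.
\begin{enumerate}
\item If $\co^i(T)_m=0$ whenever $i+m=s$, then $\HH{a}(T)_N=0$ whenever $|N|=a+s$.
\item If $\co^i(T)_m=0$ whenever $i+m=\rho+1$, and $|N|=a+\rho$, then
$\HH{a}(T_{\geq d})_N\to\HH{a}(T_{[d]})_N$ is surjective for every $d$.
\end{enumerate}
\end{lem}
\begin{proof}
The subcomplexes $T_{\geq m}$ induce a finite filtration of the total complex at
$N$, so (1) follows from \eqref{layer}. The cokernel in (2) embeds in
$\HH{a-1}(T_{\geq d+1})_N$, which is zero by (1).
\end{proof}

\begin{lem}\label{top}
Suppose $\deg(W)=d\geq1$ and $W_{d-1}\to W_d$ is surjective. Then
$\HF{b}(W)_{d+b}\cong Q_b(W_d)$ for all $b\geq1$. Consequently
$\ons(W)=\row(W_d)$.
\end{lem}
\begin{proof}
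Let $N:=[d+b]$. Since $K_{b-1}(W)_N=0$, the group in question is the cokernel of
$\partial\colon K_{b+1}(W)_N\to K_b(W)_N$. For an injection $w\colon[m]\to N$,
define $\omega_w\in\det(N\setminus w([m]))$ by
\[
 w(1)\wedge\dots\wedge w(m)\wedge\omega_w=1\wedge\dots\wedge(d+b).
\]
For $m=d$, the elements $\{w,x\}:=w_*x\otimes\omega_w$ generate $K_b(W)_N$,
subject only to additivity and (Q1). For $u\colon[d-1]\to N$ and $x\in W_{d-1}$
with image $\bar x\in W_d$, we have
$\partial(u_*x\otimes\omega_u)=\sum_w\{w,\bar x\}$, summed over the extensions $w$
of $u$. These are exactly the relations (Q2) for $k=d$.

The Koszul complex shows that $W$ is presented in finite degrees, and $\reg(W)=d$
by Theorem \ref{known}. The last claim now follows from Proposition \ref{Qrow}.
\end{proof}

\begin{lem}\label{weight}
If $t_0(W)\leq g$, then $W_d$ is annihilated by $J_{g+1}$, and by $\kappa_t$ for
every tableau $t$ of size $d$ with fewer than $d-g$ columns.
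\end{lem}
\begin{proof}
The module $W_d$ is spanned by elements $x$ that are fixed by
$\sym{[d]\setminus X}$ for some $X$ with $|X|\leq g$. A set of size $g+2$ contains
two points outside $X$, and so does some column of $t$. A signed sum over a
subgroup kills $x$ as soon as the subgroup contains a transposition fixing $x$.
\end{proof}

The next proposition records the standard construction behind (F3). Part (3) is a
variant of the estimates in \cite[Theorem 2.10]{cmnr}.

\begin{prop}\label{complex}
Let $V$ be presented in finite degrees with $t_0(V)\leq g$.
\begin{enumerate}
\item There is a bounded cochain complex $T$ with $\co^i(T)\cong\Hm{i}(V)$ for all
$i$ and $\HH{a}(T)\cong\HF{a}(V)$ for all $a\geq1$.
\item Each $\Hm{i}(V)$ embeds in an $\FI$-module generated in degrees $\leq g$.
\item If $i\geq1$ and $\Hm{i}(V)\neq0$, then $h^i(V)+i\leq2g-i$.
\end{enumerate}
\end{prop}
\begin{proof}
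Put $T^0=C^0:=V$. Given $C^i$, use (F2) to choose a semi-induced shift
$T^{i+1}:=\Sigma^{s}C^i$, and let $C^{i+1}$ be the cokernel of $C^i\to T^{i+1}$.
All these modules are presented in finite degrees by (F1).

For the representable module $M(m)=\kk\Inj([m],-)$, the cokernel of
$M(m)\to\Sigma^sM(m)$ is a sum of modules $M(m')$ with $m'<m$. Hence $C^i$ is
generated in degrees $\leq g-i$, and it is zero for $i>g$.

The composites $T^i\to C^i\to T^{i+1}$ make $T$ a bounded complex. Because
$T^{i+1}$ is torsion-free,
\[
 \co^i(T)=\ker(C^i\to T^{i+1})=\Hm{0}(C^i),
\]
and this has finite degree by Theorem \ref{known}. So (F3) gives
$\Hm{i}(V)\cong\co^i(T)\subseteq C^i$, which proves (2). The kernel of $T\to V$
consists of acyclic modules in cohomological degrees $\geq1$. Its $\HH{a}$
therefore vanishes for $a\geq0$, and (1) follows.

In the situation of (3), $C^i$ has nonzero torsion and so is not acyclic. It is
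the quotient of the acyclic module $T^i$ by an image of $C^{i-1}$, whence
$t_1(C^i)\leq g-i+1$. Theorem \ref{known} and (F4) give
$h^i(V)=h^0(C^i)\leq\reg(C^i)\leq2g-2i$.
\end{proof}

\subsection{Explicit bounds}
In this subsection $V$ is presented in finite degrees and not acyclic, $j$ is a
critical index, and
\[
 \rho:=\reg(V),\qquad d:=h^j(V)=\rho-j,\qquad A:=\Hm{j}(V)_d\neq0 .
\]
We fix $T$ as in Proposition \ref{complex}. By Theorem \ref{known},
$\co^i(T)_m=0$ whenever $i+m>\rho$.

The first bound comes from an explicit functional on the Koszul complex. The
device of pairing each point with a new one goes back to the operators
$\prod_i(\mathrm{id}-(i\ \,n+i))$ of Church--Ellenberg \cite{ce}, which also
motivate \cite[Proposition 3.6]{nss}. Here we apply it on the level of chains, so
no idempotents are needed.

\begin{thm}\label{pairs}
If $a\geq\max\{1,d-j\}$, there is a surjection of $\kk$-modules
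$\HF{a}(V)_{a+\rho}\to A$.
\end{thm}
\begin{proof}
Let $b:=a+j\geq d$. Choose a set $N$ and a map $\pi\colon N\to[b]$ whose fibers
have two elements over $1,\dots,d$ and one element over $d+1,\dots,b$. Then
$|N|=b+d=a+\rho$. Call $B\subseteq N$ a \emph{transversal} if it meets each fiber
exactly once. In that case $\pi$ restricts to a bijection $N\setminus B\to[d]$.

For any $\FI$-module $W$, define $\Phi\colon K_b(W)_N\to W_d$ as follows. It is
zero on the summands indexed by non-transversals, and
\[
 \Phi(x\otimes y_1\wedge\dots\wedge y_b):=(\pi|_{N\setminus B})_*x
 \qquad\text{if } B=\{y_1,\dots,y_b\}\text{ with }\pi(y_i)=i .
\]
This map is surjective and natural in $W$.

We claim that $\Phi\partial=0$. Let $|B'|=b+1$ and $x\in W_{N\setminus B'}$. If
$B'$ contains no transversal, there is nothing to check. Otherwise $B'$ contains
both points of exactly one two-element fiber, and one point of every other fiber.
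Order $B'$ by the value of $\pi$. The two transversals in $B'$ arise by deleting
adjacent entries, so they occur in $\partial$ with opposite signs. Up to that
sign, each contributes $(\pi|_{N\setminus B'})_*x$. This proves the claim.

Extending $\Phi$ by zero on the other $K_{b'}$, we obtain for every bounded
complex $U$ a chain map, up to shift and sign, from the total complex of $K(U)_N$
to $U_d$. It induces a natural map
\[
 \Phi_U\colon\HH{a}(U)_N\to\co^{j}(U)_d .
\]
Both arrows in $T\leftarrow T_{\geq d}\to T_{[d]}$ are the identity in
$\FI$-degree $d$. By \eqref{layer}, $\Phi_{T_{[d]}}$ is the surjection
$\Phi\colon K_b(\co^j(T))_N\to A$. By Lemma \ref{strand}(2), $\Phi_{T_{\geq d}}$
is then surjective as well. It factors through $\Phi_T$, whose source is
$\HF{a}(V)_N$.
\end{proof}

\begin{thm}\label{coind}
Assume $d\geq1$, and let $r$ satisfy the hypotheses of Theorem \ref{C}. Then for
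every $a\geq1$, the group $Q_{a+j}(A)$ is a subquotient of $\HF{a}(V)_{a+\rho}$.
\end{thm}
\begin{proof}
Put $b:=a+j$, $N:=[a+\rho]$ and $T':=T_{\geq d-r}$.

\emph{Step 1: $\HH{a}(T')_N$ embeds in $\HF{a}(V)_N$.} If $m<d-r$ and
$i+m=\rho-1$, then $i\geq j+r$, so $\co^i(T)_m=0$ by hypothesis. Lemma
\ref{strand}(1) gives $\HH{a+1}(T_{<d-r})_N=0$. Hence
$\HH{a}(T')_N\to\HH{a}(T)_N$ is injective.

\emph{Step 2: a comparison complex.} For a $\kk\sym{d}$-module $M$, let $E(M)$ be
the $\FI$-module whose value on $S$ consists of the $\sym{d}$-equivariant
functions $\Inj(S,[d])\to M$. Thus $E(M)_m\cong M^{\sym{d-m}}$ for $m\leq d$, and
$E(M)_m=0$ for $m>d$. The map $E(M)_{d-1}\to E(M)_d=M$ is bijective. For any
$\FI$-module $W$, the rule $x\mapsto(f\mapsto f_*x)$ defines a natural map
$W\to E(W_d)$, which is an isomorphism in degree $d$. We thus have a chain map
\[
 T'\to U:=E(T_d)_{\geq d-r}.
\]
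As $r!$ is invertible, the functor $M\mapsto E(M)_{\geq d-r}$ is exact. Therefore
$\co^i(U)=E(\co^i(T)_d)_{\geq d-r}$. This is zero for $i>j$, because then
$i+d>\rho$.

\emph{Step 3: $\HH{a}(U)_N\cong Q_b(A)$.} The cohomology of the canonical
truncation $\tau_{<j}U$ is supported where $i<j$ and $m\leq d$, hence where
$i+m<\rho$. By Lemma \ref{strand}(1), both $\HH{a}$ and $\HH{a-1}$ of this
truncation vanish at $N$. The quotient $U/\tau_{<j}U$ has cohomology only in
degree $j$. So
\[
 \HH{a}(U)_N\cong\HF{b}\big(E(A)_{\geq d-r}\big)_N\cong Q_b(A),
\]
where the second isomorphism is Lemma \ref{top} and uses $r\geq1$.

\emph{Step 4: $\HH{a}(T')_N\to\HH{a}(U)_N$ is onto.} The restriction of $T'\to U$
to $T_{\geq d}$ is the composite
\[
 T_{\geq d}\to T_{[d]}\cong U_{\geq d}\to U .
\]
The first arrow is surjective on $\HH{a}(-)_N$ by Lemma \ref{strand}(2). The
cohomology of $U_{<d}$ is supported where $i\leq j$ and $m<d$, so
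$\HH{a}(U_{<d})_N=0$ by Lemma \ref{strand}(1). Hence the last arrow is surjective
on $\HH{a}(-)_N$ too.
\end{proof}

\subsection{Sharpness}
The following modules show that the range in Theorem \ref{pairs} cannot be
enlarged over any ring.

\begin{prop}\label{example}
Let $\kk\neq0$ and $d\geq1$. There is an $\FI$-module $V$ presented in finite
degrees whose only critical index is $0$, with
\[
 h^0(V)=\reg(V)=\ons(V)=d,\qquad t_0(V)=d-1<t_1(V).
\]
\end{prop}
\begin{proof}
For $0\leq m<d$ and $i\geq0$, consider the module induced from degree $m+i$ given
by
\[
 (G^m_i)_S:=\bigoplus_{\substack{X\sqcup Y\subseteq S\\ |X|=m,\ |Y|=i}}
 \kk\otimes\det X\otimes\det Y .
\]
Let $\delta\colon G^m_i\to G^m_{i-1}$ act on $\det Y$ as the simplicial boundary.
For fixed $X$ this is the augmented chain complex of the simplex on
$S\setminus X$. So $G^m_\bullet$ is exact at every $i\geq1$. Put
\[
 F:=\bigoplus_{m<d}G^m_{d-m-1},\qquad
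 R:=\bigoplus_{m<d}G^m_{d-m}/\delta G^m_{d-m+1},
\]
and view $R$ as a submodule of $F$ via $\delta$. The quotient $F/R$ has an acyclic
resolution whose $b$-th term is induced from degree $d-1+b$. Hence $\HF{b}(F/R)$
is concentrated in that degree.

Let $L$ be the $\FI$-module with $L_S=\kk\otimes\det S$ for $|S|=d$ and $L_S=0$
otherwise. The module $R$ vanishes below degree $d$ and equals
$\bigoplus_mG^m_{d-m}$ in degree $d$. So the wedge product defines a surjection
$\mu\colon R\to L$. Set $V:=F/\ker\mu$, so that there is an exact sequence
\[
 0\to L\to V\to F/R\to0 .
\]
It shows that $V$ is presented in finite degrees with $\reg(V)\leq d\leq h^0(V)$.
By Theorem \ref{known}, these are equalities. For $i\geq1$ we have
$\Hm{i}(V)\cong\Hm{i}(F/R)$, and $\reg(F/R)\leq d-1$, so $i$ is not critical.
Also, $V$ is generated in degree $d-1$ and vanishes below it, which gives
$t_0(V)=d-1<t_1(V)$.

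By Theorem \ref{pairs}, it remains to prove $\HF{b}(V)_N=0$ for $1\leq b<d$ and
$|N|=d+b$. We have $\HF{b+1}(F/R)\cong\HF{b}(R)$ and $\HF{b}(F/R)_N=0$. So this
amounts to the surjectivity of
\[
 \mu_*\colon\HF{b}(R)_N\to\HF{b}(L)_N=K_b(L)_N .
\]
Fix a generator $\omega$ of $\det N$. The target has a basis
$[S]:=\omega_S\otimes\omega_{N\setminus S}$ indexed by the $d$-subsets of $N$,
where the generators are chosen with $\omega_S\wedge\omega_{N\setminus S}=\omega$.

Let $X\subseteq N$ have size $m<d$. For $b'\leq b$, define
\[
 z_{b'}:=\sum_{\substack{N=X\sqcup Y\sqcup B\\ |B|=b'}}
 (\omega_X\otimes\omega_Y)\otimes\omega_B\ \in\ K_{b'}(G^m_{d-m+b-b'})_N ,
\]
with each term normalized by $\omega_X\wedge\omega_Y\wedge\omega_B=\omega$. Both
$\partial z_b$ and $(-1)^{d-m}\delta z_{b-1}$ equal the sum of the terms
$(\omega_X\otimes\omega_Y)\otimes\omega_{B'}$ over the decompositions
$N=X\sqcup Y\sqcup\{y\}\sqcup B'$ with $|B'|=b-1$, normalized by
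$\omega_X\wedge\omega_Y\wedge y\wedge\omega_{B'}=\omega$. Hence $z_b$ defines a
cycle in $K_b(R)_N$. Its image under $\mu$ is $\sum_{S\supseteq X}[S]$.

Finally, for any $d$-subset $S_0$, inclusion--exclusion gives
\[
 [S_0]=\sum_{X\subseteq N\setminus S_0}(-1)^{|X|}\sum_{S\supseteq X}[S].
\]
Every $X$ here has size at most $b<d$, so $\mu_*$ is onto.
\end{proof}

\begin{rem}
In characteristic $2$, the module above has $\Hm{0}(V)_d$ containing the trivial
representation $L_d$. In fact the two are equal. Indeed $F/R$ embeds in
$\bigoplus_{m\leq d-2}G^m_{d-m-2}$ plus a module concentrated in degree $d-1$, so
it has no torsion in degree $d$. Thus $\row(\Hm{0}(V)_d)=1$ while $\ons(V)=d$, and
the hypothesis on $r$ in Theorem \ref{C} cannot be omitted.
\end{rem}

\begin{proof}[Proof of \textbf{\emph{Theorem \ref{A}}}]
Part (1) follows from Theorem \ref{pairs}.

For (2), let $V$ be the module of Proposition \ref{example} if $d\geq1$, and let
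$V$ be $\kk$ concentrated in degree $0$ if $d=0$. In both cases $0$ is the only
critical index and $\ons(V)=\max\{1,d\}$. Let $V^{(j)}$ be the $j$-th syzygy in a
resolution of $V$ by projective modules generated in finite degrees, which exists
by (F1). The long exact sequences give
\[
 \Hm{i}(V^{(j)})\cong\Hm{i-j}(V)\ \text{ for all $i$},\qquad
 \HF{a}(V^{(j)})\cong\HF{a+j}(V)\ \text{ for $a\geq1$},
\]
where negative local cohomology is zero. So $j$ is the only critical index of
$V^{(j)}$, with $h^j(V^{(j)})=d$ and $\ons(V^{(j)})=\max\{1,d-j\}$.
\end{proof}

\begin{proof}[Proof of \textbf{\emph{Theorem \ref{C}}}]
If $d=0$, then $\ons(V)=1$ by Theorem \ref{A}. Otherwise apply Theorem
\ref{coind} and Proposition \ref{Qrow} with
$a=\max\{1,\row(\Hm{j}(V)_d)-j\}$.
\end{proof}

\begin{proof}[Proof of \textbf{\emph{Theorem \ref{B}}}]
We first reduce to the case $t_0(V)\leq g$, by a known argument; compare
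\cite[Theorem A]{ranges}. If $t_0(V)>g$, then $t_1(V)=g+1$. Let $V'\subseteq V$ be
generated by the degrees $\leq g$. The map $\HF{0}(V')\to\HF{0}(V)$ is injective,
so $\HF{1}(V/V')$ is a quotient of $\HF{1}(V)$ and vanishes above degree $g+1$. It
also vanishes in degrees $\leq g+1$, because $V/V'$ is zero in degrees $\leq g$.
By Theorem \ref{known}, $V/V'$ is acyclic. Hence $\HF{a}(V')\cong\HF{a}(V)$ for
$a\geq1$, and we may replace $V$ by $V'$.

(2): If $\rho\leq g+1$, the claim follows from Theorem \ref{A}. Suppose
$\rho\geq g+2$, and put $r:=\max\{1,\,2g+2-\rho\}$. By assumption $r!$ is
invertible. If $i\geq1$ and $\Hm{i}(V)$ is nonzero in degree $\rho-1-i$, then
Proposition \ref{complex}(3) gives $\rho-1\leq2g-i$, so $i<r$. Thus Theorem
\ref{C} applies to any critical index $j$. By Proposition \ref{complex}(2) and
Lemma \ref{weight}, $J_{g+1}$ annihilates $\Hm{j}(V)_d$, where $d=h^j(V)$. Hence
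$\row(\Hm{j}(V)_d)\leq g+1$, and $\ons(V)\leq g+1$.

(1): If $\rho\leq2g$, use Theorem \ref{A}. If $\rho>2g$, use (2) and the
inequality $g+1\leq\max\{1,2g\}$.

(3): Proposition \ref{example} with $d=g+1$ gives the first claim. For the second,
let $\rho\geq g+1$, and let $W$ be the quotient of $S\mapsto\bigwedge^g\QQ^S$
defined by
\[
 W_S:=\begin{cases}
 \bigwedge^g\QQ^S & \text{if } |S|<\rho,\\
 \bigwedge^g\big(\QQ^S/\QQ(1,\dots,1)\big) & \text{if } |S|=\rho,\\
 0 & \text{if } |S|>\rho.
 \end{cases}
\]
It is generated in degree $g$ and vanishes below it, so $t_0(W)=g<t_1(W)$. Its
regularity is $\rho$. The map $W_{\rho-1}\to W_\rho$ is bijective, and $W_\rho$ is
the Specht module of the hook $(\rho-g,1^g)$. Lemmas \ref{top} and \ref{simple}
give $\ons(W)=g+1$.
\end{proof}

\begin{proof}[Proof of \textbf{\emph{Corollary \ref{D}}}]
(1): Theorem \ref{C} applies with $j=0$ and $r=1$. As an $\FF_p\sym{d}$-module,
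$V_d$ has a simple quotient $D^\lambda$. So
$\ons(V)\leq\row(D^\lambda)\leq\ell_p(d)$ by Lemma \ref{simple}. For sharpness,
choose a $p$-regular $\lambda\vdash d$ with $\ell_p(d)$ parts. Apply Lemma
\ref{top} to the module $E(D^\lambda)$ defined in the proof of Theorem
\ref{coind}.

(2): As in the proof of Theorem \ref{B}, we may assume $t_0(V)\leq g$, and then
Theorem \ref{C} applies with $r=1$. Let $j$ be critical, put $d=h^j(V)$, and let
$D^\lambda$ be a simple $\FF_p\sym{d}$-quotient of $\Hm{j}(V)_d$. For a
$\lambda$-tableau $t$ we have $\kappa_tD^\lambda\neq0$ by Lemma \ref{simple}.
Proposition \ref{complex}(2) and Lemma \ref{weight} then force
$\lambda_1\geq d-g$. So $(\lambda_2,\lambda_3,\dots)$ is a $p$-regular partition
of size at most $g$, and $\lambda$ has at most $1+\ell_p(g)$ parts. Therefore
$\row(\Hm{j}(V)_d)\leq1+\ell_p(g)$, and Theorem \ref{C} gives the claim.
\end{proof}

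\end{document}
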